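\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\Pa}{{\cal L}}
\newcommand{\E}{{\cal E}}
\newcommand{\SO}{\bar{\cal S}_{\rm O}}
\newcommand{\SG}{\bar{\cal S}_{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\pth}{\partial_{\theta}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}^{\rm ex}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Exa}[Thm]{Example}
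\newtheorem{defi}[Thm]{Definition}

\begin{document}

\begin{center}\Large{\bf Completeness of Wilson Loops for NQ-Manifolds}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Bonechi, Qiu and Zabzine showed that the Wilson loop of a representation of an $NQ$-manifold is a homotopy invariant function of degree zero on the space of super-loops, and asked whether Wilson loops are complete. We prove completeness in all degrees for transitive $NQ$-manifolds with compact body and compact fundamental group, allowing the representations to depend on graded nilpotent parameters. In degree zero every invariant is a smooth function of ordinary Wilson loops. Over this ring, Wilson loops generate exactly the cohomology classes that can be represented by functions of the unbased loop, and Wilson loops with one insertion generate all classes. Neither transitivity nor compactness of the group can be omitted. We also find the exact trivialization dependence of Wilson lines over an arbitrary test manifold.
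\end{abstract}
\tableofcontents

\section{Introduction}
Let $\M$ be an $NQ$-manifold, that is, a non-negatively graded manifold carrying a vector field $Q$ of degree one and square zero. Linear lifts of $Q$ to graded vector bundles, again of square zero, are called representations \cite{Vaintrob}. They generalize flat connections, and they too have parallel transport and holonomy. The subject of this paper is how much of the loop space of $\M$ is seen by the traces of these holonomies.

Our starting point is the main theorem of Bonechi, Qiu and Zabzine (\cite{BQZ}, last proposition of sec.6). They consider curves and loops in $\M$ that depend on a test $NQ$-manifold $\Pa$, and prove two things. The Wilson line is covariant under changes of trivialization, and homotopy invariant, if $\Pa$ has zero $Q$-structure. The Wilson loop is, for all $\Pa$, a well defined and homotopy invariant function of degree zero on the presheaf of loops $\SO$. In sec.7 they ask whether Wilson loops form a complete basis.

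Much is now known about the lines. Parallel transport has been organized into an $A_\infty$-functor \cite{Igusa,BlockSmith,AbadSchaetz}, most recently for all higher Lie algebroids by Holtrop and Pedregal \cite{HP}. For Lie algebroids, Brahic and Frejlich \cite{BF} show that a representation becomes a product when pulled back along a homotopy. In thm.\ref{thm_line} we add the sharp statement, whose proof is elementary: over any $\Pa$, the Wilson lines obtained from all trivializations fill out exactly one coset of an explicit group. It follows that the hypothesis on $\Pa$ in ref.\cite{BQZ} is necessary as well as sufficient.

Our main result, thm.\ref{thm_main}, concerns the loops. We let the representation depend on nilpotent parameters of arbitrary degree. The Taylor coefficients of $\str\,U$, where $U$ is the holonomy, are then closed functions of all degrees on $\SO$, and we still call them Wilson loops. Inserting one closed endomorphism $a$ gives the \emph{marked} Wilson loops $\str(aU)$. The invariance theorem of ref.\cite{BQZ} extends to the cohomology classes of these functions, and we prove its converse. Suppose that $\M$ is transitive, with compact body and compact fundamental group $G$. Then
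\begin{itemize}
\item $H^0(\SO)$ is the ring of smooth functions of finitely many ordinary Wilson loops;
\item each $H^n(\SO)$ is generated over $H^0(\SO)$ by finitely many marked Wilson loops;
\item the unmarked Wilson loops generate exactly the classes that have a representative which is basic for the rotation of the loop.
\end{itemize}
The degrees of the coordinates of $\M$ are unrestricted, and $G$ may be disconnected or of positive dimension. For arbitrary $NQ$-manifolds completeness is false, and we give two counterexamples.

For $\M=T[1]M$, Wilson loops of higher degree were studied in connection with string topology in refs.\cite{CFP,AZ,ATZ}. When $M$ is simply connected, the ordinary and the equivariant cohomology of its loop space are computed by iterated integrals \cite{Chen,Jones,GJP,CV}. Sec.5 of ref.\cite{BQZ} extends the first of these computations to simply connected $NQ$-manifolds with $H^1_Q=0$; we do not use that extension. Our proof has two parts. We compute $H^\bullet(\SO)$ in the presence of $G$, using a twisted bar complex of the kind found in ref.\cite{BlockGetzler}. We then realize the cycles of this complex by representations of finite rank. The use of representative functions as coefficients follows Hain \cite{Hain}, and the realization adapts the trace map of Loday, Quillen and Tsygan (\cite{Loday}, ch.10).

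In sec.\ref{sec_obs} we define functions on the loop space. In sec.\ref{sec_compact} we describe the $NQ$-manifolds to which the theorem applies, and in sec.\ref{sec_bar} we compute the cohomology of their loop spaces. Sec.\ref{sec_WL} treats Wilson lines and loops and ends with the main theorem. Sec.\ref{sec_summary} discusses the limits of completeness. Two lemmas are proved in the appendix.

Our conventions are as follows. All $NQ$-manifolds are smooth, real and finite dimensional, and all bundles have finite rank. The body of $\M$ is $M=|\M|$, the degree of $f$ is $|f|$, and $\Lambda V$ is the free graded commutative algebra on $V$. Up to sec.\ref{sec_bar} functions are real. From sec.\ref{sec_WL} on, representations are complex and functions are complexified.

\section{Superfields and Observables}\label{sec_obs}
Let $t,\theta$ be the coordinates of $T[1]\RR$. A function on $T[1]\RR\times\Pa$ is written $f(t)+\theta\,\pth f(t)$, with both components depending on $\Pa$. The differential is $d=\theta\partial_t+Q$, so that
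\begin{equation}\label{cartan}
Q\,\pth f+\pth\,df=\dot f.
\end{equation}
A \emph{super-curve} over $\Pa$ is an $NQ$-morphism $\gamma:T[1]\RR\times\Pa\to\M$. Its ends are its restrictions to $t=0$ and $t=1$. For $f\in\Ci(\M)$ we write $f(t)$ and $\pth f(t)$ for the components of $\gamma^*f$. A \emph{super-loop} is a super-curve of period one. As $\Pa$ varies, the super-loops form a presheaf $\SO$.

\begin{defi}
An observable of degree $n$ on a presheaf $F$ assigns to each $\xi\in F(\Pa)$ a function $\omega(\xi)$ of degree $n$ on $\Pa$, naturally in $\Pa$. The observables form a differential algebra $\Ci(F)$, with $(\delta_B\omega)(\xi)=Q\,\omega(\xi)$. Its cohomology is denoted $H^\bullet(F)$.
\end{defi}
By Yoneda's lemma this gives the usual functions when $F$ is representable.

For homotopies we use a second copy of $T[1]\RR$, with coordinates $s,\vartheta$. If $\xi\in F(T[1]\RR\times\Pa)$ restricts to $\xi_0,\xi_1$ at $s=0,1$, then Eq.\ref{cartan} gives
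\begin{equation}\label{homotopy}
\omega(\xi_1)-\omega(\xi_0)=Q\int_0^1\partial_\vartheta\,\omega(\xi)\,ds+\int_0^1\partial_\vartheta(\delta_B\omega)(\xi)\,ds.
\end{equation}
So closed observables are homotopy invariant up to exact terms, and strictly so in degree zero. The same formula shows that naturally homotopic maps of presheaves agree on cohomology.

A super-loop $\gamma$ over $\Pa$ has a rotated version $r\gamma=\gamma(t+s,\theta+\vartheta)$ over $T[1]\RR\times\Pa$. We call $\omega\in\Ci(\SO)$ \emph{basic} if $\omega(r\gamma)=\omega(\gamma)$ for all $\gamma$. The basic observables are the functions of the unbased loop. They are killed by the operator
\begin{equation}\label{Delta}
(\Delta\omega)(\gamma)=\int_{-1}^0\partial_\vartheta\,\omega(r\gamma)\,ds.
\end{equation}
We have $\Delta\delta_B+\delta_B\Delta=0$ by periodicity, and $\Delta^2=0$ because a twice rotated loop depends on $\vartheta_1,\vartheta_2$ only through their sum. The \emph{equivariant cohomology} is that of $(\Ci(\SO)[u],\delta_B+u\Delta)$, where $|u|=2$. Setting $u=0$ maps it to $H^\bullet(\SO)$.

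\section{$NQ$-Manifolds of Compact Type}\label{sec_compact}
For $k\geq1$, the functions of degree $k$ on $\M$, modulo products of functions of positive degree, are the sections of a vector bundle $L_k^*$ over $M$. The linear part of $Q$ is a complex of vector bundles
\begin{equation}\label{linear}
T^*M\longrightarrow L_1^*\stackrel{\ell}{\longrightarrow}L_2^*\stackrel{\ell}{\longrightarrow}L_3^*\longrightarrow\cdots.
\end{equation}
We call $\M$ \emph{transitive} if $M$ is connected and the anchor $L_1\to TM$ is onto, and \emph{minimal} if $\ell=0$.

Suppose $\M$ is transitive. A section $e$ of $L_1$ extends to a vector field $\iota_e$ of degree $-1$. The local flow of $[Q,\iota_e]$ preserves $Q$ and covers the flow of the anchor of $e$. These flows connect any two points of $M$, so the maps in Eq.\ref{linear} have constant rank.

Put $A^*=\ker(\ell:L_1^*\to L_2^*)$. For $\xi\in\Gamma(A^*)$ we have $Q\xi\in\Gamma(\wedge^2L_1^*)$, and the $L_2^*\otimes L_1^*$ component of $Q^2\xi=0$ says that $Q\xi\in\Gamma(\wedge^2A^*)$. Thus $A$ is a transitive Lie algebroid, and there is a morphism $\M\to A[1]$.

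\begin{defi}\label{def_compact}
A transitive $NQ$-manifold is of compact type if $A=TP/G$ for a principal bundle $P\to M$ whose group $G$ is compact, and whose total space is connected, simply connected and has finite Betti numbers.
\end{defi}
Here $G$ is the isotropy group of the source simply connected groupoid of $A$, and we call it the \emph{fundamental group} of $\M$. We let it act on the left. The condition on Betti numbers is automatic when $M$ is compact.

\begin{Exa}
The following are of compact type.
\begin{itemize}
\item $T[1]M$ and every exact Courant algebroid $T^*[2]T[1]M$, for $M$ compact and connected with $\pi_1M$ finite.
\item The Atiyah algebroid of a principal bundle whose total space is compact, connected and simply connected.
\item Every finite dimensional Lie $n$-algebra whose homology in degree zero is a compact semisimple Lie algebra, for instance $\mathfrak{su}(N)$ and its string extension.
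\end{itemize}
\end{Exa}

\begin{Lem}\label{lem_minimal}
For transitive $\M$ there are a minimal $NQ$-manifold $\M_0$ with the same algebroid $A$, and morphisms $i:\M_0\to\M$, $p:\M\to\M_0$, such that $pi=1$ and $ip$ is homotopic to the identity.
\end{Lem}
The proof is in the appendix.

For $\M$ of compact type, set $\tilde\M=\M\times_{A[1]}T[1]P$. Its algebra of functions is $\Ci(\M)\otimes_{\Ci(M)}\Ci(P)$. It is a principal $G$-bundle over $\M$ with a flat $Q$-connection, and it plays the role of the universal cover.

\begin{Lem}\label{lem_tower}
If $\M$ is minimal and of compact type, there is a $G$-equivariant tower
\[
\tilde\M=\N_m\to\cdots\to\N_2\to\N_1=T[1]P,\qquad \Ci(\N_k)=\Ci(\N_{k-1})\otimes\Lambda V_k,
\]
where $V_k$ is a finite dimensional $G$-module in degree $k\geq2$ and $QV_k\subset\Ci(\N_{k-1})$.
\end{Lem}
\pf Let $\Ci(\N_k)$ be the subalgebra generated in degrees $\leq k$. By minimality it is preserved by $Q$, and $\Ci(\N_1)=\Omega^\bullet(P)$. For $k\geq2$, lift $L_k^*$ to a bundle of generators on $\M$ and pull it back to $P$. For a section $v$ we have $Qv=\nabla v+\kappa(v)$, where $\nabla$ is a connection over $P$ and $\kappa(v)\in\Ci(\N_{k-1})$. The connection is flat because $Q^2=0$, and it has no monodromy because $P$ is simply connected. Take for $V_k$ its space of flat sections.\qed

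Let $\N$ be an $NQ$-manifold with an action of $G$. A \emph{twisted loop} over $\Pa$ is a pair $(g,\gamma)$, where $\gamma$ is a super-curve in $\N$ and $g:|\Pa|\to G$ is a smooth map, such that
\[
Qg=0,\qquad\gamma(t)=g\,\gamma(t+1).
\]
Thus $f(t)=(g^*f)(t+1)$ for $f\in\Ci(\N)$. Twisted loops form a presheaf $\SG(\N)$, on which $h\in G$ acts by $(g,\gamma)\mapsto(hgh^{-1},h\gamma)$. Observables can be averaged over $G$, by evaluating them over the test manifold $G\times\Pa$ and integrating.

\begin{Lem}\label{lem_descent}
The projection $\SG(\tilde\M)\to\SO$ identifies $\Ci(\SO)$ with $\Ci(\SG(\tilde\M))^G$.
\end{Lem}
\pf The lifts of a super-loop to $\tilde\M$ are the flat sections of the pulled back principal bundle. Given a lift at $t=0$, extend it to a smooth section for all $t$. The connection form is then $\alpha(t)+\theta\beta(t)$ with $\alpha(0)=0$. There is a unique gauge transformation, trivial at $t=0$, that removes $\beta$. Flatness then gives $\dot\alpha=0$, so $\alpha=0$. Hence the lift extends uniquely. The two flat sections $\gamma(t)$ and $\gamma(t+1)$ differ by a map $g$ with $dg=0$.

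So a twisted loop is the same as a super-loop with a lift of its base point. In particular, a super-loop over $\Pa$ determines a twisted loop over the $NQ$-manifold $\tilde\Pa=\Pa\times_\M\tilde\M$. An invariant observable takes on it a value in $\Ci(\tilde\Pa)^G=\Ci(\Pa)$. This construction is inverse to pull back.\qed

\section{The Twisted Bar Complex and Iterated Integrals}\label{sec_bar}
A \emph{model} of $\N$ is a commutative differential graded algebra $\B$ with a $G$-action and an equivariant quasi-isomorphism $\B\to\Ci(\N)$. We require that $\B^0=\RR$, that $\B^1=0$, and that every $\B^n$ is finite dimensional. With $\B^+$ the part of positive degree, put
\[
K(\B)=\bigoplus_{q\geq0}\Ci(G)\otimes\B\otimes(\B^+)^{\otimes q}.
\]
For a word $f_0[f_1|\cdots|f_q]$ let $\epsilon_i=|f_0|+\sum_{j=1}^i(|f_j|-1)$. The word has degree $\epsilon_q$, so each $K^n$ is a free $\Ci(G)$-module of finite rank. The differential is $\Ci(G)$-linear and is given by
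\begin{align}
b\big(f_0[f_1|\cdots|f_q]\big)={}&Qf_0[f_1|\cdots|f_q]-\sum_{i=1}^q(-1)^{\epsilon_{i-1}}f_0[\cdots|Qf_i|\cdots]+\sum_{i=1}^{q-1}(-1)^{\epsilon_i}f_0[\cdots|f_if_{i+1}|\cdots]\nonumber\\
&+(-1)^{\epsilon_0}f_0f_1[f_2|\cdots|f_q]-(-1)^{\epsilon_{q-1}(|f_q|-1)}(g^*f_q)f_0[f_1|\cdots|f_{q-1}].\label{bar_diff}
\end{align}
The iterated integral is the $\Ci(G)$-linear map $\sigma:K(\B)\to\Ci(\SG(\N))$,
\begin{equation}\label{sigma}
\sigma\big(f_0[f_1|\cdots|f_q]\big)=f_0(1)\int_{1\geq t_1\geq\cdots\geq t_q\geq0}\pth f_1(t_1)\cdots\pth f_q(t_q)\,dt_1\cdots dt_q.
\end{equation}
If one applies $Q$ to this expression, uses Eq.\ref{cartan} and integrates the total derivatives, one obtains the terms of Eq.\ref{bar_diff}. The last term comes from $f_q(0)=(g^*f_q)(1)$. So $\sigma$ is a chain map. It is equivariant, and it takes the shuffle product to the product of observables.

\subsection{Cohomology of the Loop Space}
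We use Chen's de Rham version of the Eilenberg--Moore theorem \cite{Chen}. Let $P$ be simply connected with finite Betti numbers, and let $\varphi:N\to P\times P$ be smooth. The theorem says that the bar complex of $\Omega^\bullet(P)$ with coefficients in $\Omega^\bullet(N)$ computes, through iterated integrals, the real cohomology of the pull back by $\varphi$ of the free path fibration of $P$.

\begin{Prop}\label{prop_bar}
Let $\M$ be minimal and of compact type. Then $\tilde\M$ has a model $\B$ for which
\[
\sigma:K(\B)^G\longrightarrow\Ci(\SO)
\]
is a quasi-isomorphism. In particular $H^0(\SO)=\Ci(G)^G$, the ring of smooth class functions.
\end{Prop}
\pf The map $\sigma$ commutes with averaging. By lem.\ref{lem_descent} it is therefore enough to make $\sigma:K(\B)\to\Ci(\SG(\N))$ a quasi-isomorphism for $\N=\tilde\M$. We do so by induction along the tower of lem.\ref{lem_tower}.

\smallskip
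\noindent\emph{The base $\N=T[1]P$.} Let $\B$ be the minimal model of $P$ \cite{Sullivan}, with every choice in its construction made equivariant by averaging. For $g\in G$ let $X_g$ be the space of smooth maps $x:\RR\to P$ with $x(t)=gx(t+1)$. It is the space of sections of a fibre bundle over the circle, so it is a Fr\'echet manifold with smooth partitions of unity (\cite{KM}, sec.16 and 42). It is weakly equivalent to the pull back of the free path fibration by $(1,g):P\to P\times P$. Bar complexes preserve quasi-isomorphisms, as one sees by filtering by length. So by Chen's theorem the fibre of $K(\B)$ at $g$ computes $H^\bullet(X_g)$, which is therefore finite dimensional in each degree.

Let $O\subset G$ be a ball around $g_0$, and put $X=X_{g_0}$. Choose a smooth $h:\RR\times O\to G$ with
\[
h(t,g)\,g_0=g\,h(t+1,g).
\]
To do so, interpolate on $[0,1]$ between $h=1$ near $t=0$ and $h=g^{-1}g_0$ near $t=1$, and extend by the equation. Multiplication by $h$ identifies $X$ with $X_g$, smoothly in $g\in O$.

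A morphism from an $NQ$-manifold to $T[1]P$ is the same as a smooth map from its body to $P$. Hence a twisted loop with $g$ in $O$ is a morphism $\Pa\to O$ together with a smooth map $|\Pa|\to X$. It is pulled back, along the canonical morphism $\Pa\to O\times T[1]|\Pa|$, from a twisted loop over $O\times T[1]|\Pa|$. So the observables over $O$ are the families of differential forms on $X$, in Chen's sense, parameterized smoothly by $O$.

By the Poincar\'e lemma, these families form a fine resolution of the constant sheaf $\Ci(O)$ on $X$. Integration over a basis of cycles of $X$ is therefore a $\Ci(O)$-linear quasi-isomorphism from the observables over $O$ to $\Ci(O)\otimes H^\bullet(X)$. Its composite with $\sigma$ is a map of non-negatively graded complexes of vector bundles over $O$, and is a quasi-isomorphism on every fibre. A fibrewise exact complex of vector bundles that is bounded below has constant ranks, so it is exact on sections. Applying this to the cone, we see that $\sigma$ is a quasi-isomorphism over $O$. Both sides of $\sigma$ are complexes of fine sheaves on $G$, bounded below, so it is a quasi-isomorphism globally.

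\smallskip
\noindent\emph{The inductive step.} Let $\Ci(\N')=\Ci(\N)\otimes\Lambda V$, with $V$ in degree $k\geq2$ and $Qv=\kappa(v)$. Assume the claim for a model $\B$ of $\N$. After changing the generators $v$ by functions on $\N$, we may suppose that $\kappa$ factors through an equivariant map from $V$ to the cocycles of $\B$. Then $\B'=\B\otimes\Lambda V$ is a model of $\N'$.

A lift to $\N'$ of a twisted loop in $\N$ is a linear map $\phi$ from $V$ to the functions of degree $k$ on $T[1]\RR\times\Pa$ such that
\[
d\phi=\gamma^*\kappa,\qquad\phi(t,\theta)=\phi(t+1,\theta)\circ g^*.
\]
We call the second condition twisted periodicity. Put $x=\phi(1)$ and $y=\int_0^1\pth\phi\,dt$. By Eq.\ref{cartan},
\begin{equation}\label{xy}
Qx=\kappa(1),\qquad Qy=x-x\circ g^*-\int_0^1\pth\kappa\,dt.
\end{equation}
Let $F$ be the presheaf of twisted loops in $\N$ together with a solution $(x,y)$ of Eq.\ref{xy}. We claim that the map $\SG(\N')\to F$ is a homotopy equivalence.

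Fix a function $\chi$ supported in $(0,1)$ with integral one. Given $(x,y)$, set $\pth\phi'=\chi(t)y$ on $[0,1]$ and extend it by twisted periodicity. Then set
\[
\phi'(t)=x+\int_1^t\big(Q\,\pth\phi'+\pth\kappa\big)\,dt.
\]
The first equation of Eq.\ref{xy} gives $d\phi'=\gamma^*\kappa$. The second gives $\phi'(0)=x\circ g^*$, so $\phi'$ is twisted periodic. This defines a section of $\SG(\N')\to F$. If $\phi$ is any lift with the same $(x,y)$, then $\eta(t)=\int_1^t\pth(\phi-\phi')\,dt$ vanishes at $t=0,1$ and is therefore twisted periodic. Also $d\eta=\phi-\phi'$ by Eq.\ref{cartan}. So $\phi'+d(s\eta)$ is a natural homotopy from $\phi'$ to $\phi$, which proves the claim.

Let $\bar V$ be a copy of $V$ in degree $k-1\geq1$. Over a fixed twisted loop in $\N$, the presheaf $F$ is represented by the $NQ$-manifold with functions $\Ci(\Pa)\otimes\Lambda(V\oplus\bar V)$ and differential Eq.\ref{xy}. Hence
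\[
\Ci(F)=\Ci(\SG(\N))\otimes\Lambda(V\oplus\bar V),
\]
a twisted form of the loop space model of ref.\cite{VS}. Give $K(\B)\otimes\Lambda(V\oplus\bar V)$ the differential
\[
v\mapsto\kappa(v),\qquad \bar v\mapsto v-g^*v-1[\kappa(v)].
\]
Then $\sigma\otimes1$ is a quasi-isomorphism from this algebra to $\Ci(F)$, as one sees by filtering with $v$ of weight 1 and $\bar v$ of weight 2. Its composite with $\Ci(F)\to\Ci(\SG(\N'))$ is $\sigma\circ j$, where $j$ is the map of differential algebras
\[
j:K(\B)\otimes\Lambda(V\oplus\bar V)\to K(\B'),\qquad v\mapsto v[\,],\quad\bar v\mapsto1[v].
\]

It remains to show that $j$ is a quasi-isomorphism. Let ${\rm Bar}(\B)$ be the normalized two-sided bar resolution. The map $j$ comes from the analogous map
\[
{\rm Bar}(\B)\otimes\Lambda(V\oplus V\oplus\bar V)\longrightarrow{\rm Bar}(\B')
\]
by base change along $\B'\otimes\B'\to\Ci(G)\otimes\B'$, $f\otimes f'\mapsto f\,g^*f'$. Both sides are semifree over $\B'\otimes\B'$, and both resolve $\B'$ compatibly. For the left side, replace ${\rm Bar}(\B)$ by $\B$; the differential of $\bar v$ is then the difference of the two copies of $v$. A quasi-isomorphism of semifree modules is a homotopy equivalence, and so it survives base change.\qed

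From now on $K=K(\B)$ denotes the complex of prop.\ref{prop_bar}.

\subsection{Rotation of the Loop}
Write $K=K^0\oplus Y\oplus Z$. Here $Y$ is spanned over $\Ci(G)$ by the words $1[f_1|\cdots|f_q]$ with $q\geq1$, and $Z$ by the words with $f_0\in\B^+$.

\begin{Lem}\label{lem_cyclic}
A class of positive degree in $H^\bullet(\SO)$ that comes from equivariant cohomology is represented by $\sigma(y)$, for some $y\in Y^G$ with $by=0$.
\end{Lem}
\pf Identify $Z$ with $Y$ by $f_0[f_1|\cdots]\mapsto1[f_0|f_1|\cdots]$. Define
\[
\mathsf t\big(1[f_1|\cdots|f_q]\big)=\pm1[g^*f_q|f_1|\cdots|f_{q-1}],
\]
with the Koszul sign for the degrees $|f_i|-1$. By Eq.\ref{bar_diff}, the component $Y\to Z$ of $b$ is $1-\mathsf t$. Let $\mathsf N:Z\to Y$ be $1+\mathsf t+\cdots+\mathsf t^{q-1}$ on words with $q$ letters from $\B^+$, and let $\mathsf N$ vanish on $K^0\oplus Y$.

We have $\Delta\sigma=\sigma\mathsf N$, by the argument of ref.\cite{GJP}. On the rotated loop, $\vartheta$ occurs in Eq.\ref{sigma} only through $f_0$, so $\Delta$ turns $f_0$ into one more integrated letter, placed at $s+1$. The other letters lie in $[s,s+1]$. Move those lying in $[s,0]$ to $[s+1,1]$, using $f(t)=(g^*f)(t+1)$. The part of the integral in which $i$ letters are moved is the term $\mathsf t^i$.

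An invariant chain satisfies $c(g)=h^*c(hgh^{-1})$. Taking $h=g$ shows that $\mathsf t^q=1$ on invariant words of $q$ letters. So on $K^G$ the operator $\mathsf N$ is Connes' operator, and it anticommutes with $b$ (\cite{Loday}, sec.2.1). Filtering by powers of $u$, we deduce from prop.\ref{prop_bar} that $(K^G[u],b+u\mathsf N)$ computes the equivariant cohomology.

The summand $(K^0)^G[u]$ contributes nothing in positive degree at $u=0$. Filter the other summand by $\sum(|f_i|-1)$, the sum being over all letters from $\B^+$. This filtration is finite in each degree, and its associated graded complex is
\[
Y^G\stackrel{1-\mathsf t}{\longrightarrow}Z^G\stackrel{u\mathsf N}{\longrightarrow}uY^G\stackrel{1-\mathsf t}{\longrightarrow}uZ^G\longrightarrow\cdots.
\]
Since $\mathsf t^q=1$, this is a resolution of $\ker(1-\mathsf t)\subset Y^G$. That kernel is a subcomplex, so its inclusion is a quasi-isomorphism.\qed

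\subsection{Algebraic Cycles of the Bar Complex}
Let ${\cal O}(G)\subset\Ci(G)$ be the ring of matrix coefficients of finite dimensional representations. It is the coordinate ring of $G$ as a nonsingular real affine variety. The chains with coefficients in ${\cal O}(G)$ form a subcomplex $K_{\rm alg}\subset K$. We use three classical theorems.
\begin{itemize}
\item Malgrange (\cite{Malgrange}, ch.VI): germs of smooth functions are flat over germs of real analytic functions.
\item Schwarz \cite{Schwarz}: a smooth invariant function on a representation of a compact Lie group is a smooth function of a finite generating set of the invariant polynomials.
\item Po\'enaru \cite{Poenaru}: the smooth equivariant maps between two such representations are generated, over the smooth invariant functions, by finitely many polynomial equivariant maps.
\end{itemize}
The last two apply to $G$ acting on itself by conjugation, with ${\cal O}(G)$ in place of the polynomials. To see this, embed $G$ in a matrix algebra, extend the given function or map smoothly, and average.

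\begin{Lem}\label{lem_alg}
The cycles of degree $n$ in $K^G$ are generated over $\Ci(G)^G$ by finitely many cycles in $K_{\rm alg}^G$. The same holds for the cycles that lie in $Y^G$, with generators in $Y\cap K_{\rm alg}^G$.
\end{Lem}
\pf The map $b:K^n\to K^{n+1}$ is a finite matrix over the Noetherian ring ${\cal O}(G)$. Its kernel on $K^n_{\rm alg}$ is therefore generated by a finite dimensional $G$-submodule $C$. The analytic local rings of $G$ are flat over the algebraic ones, since both are Noetherian and have the same completion. By Malgrange's theorem every smooth cycle is then, near each point of $G$, a combination of elements of $C$ with smooth coefficients. A partition of unity shows that $\Ci(G)\otimes C$ maps onto the cycles. By averaging, $(\Ci(G)\otimes C)^G$ maps onto the invariant cycles. Now apply Po\'enaru's theorem. For the second statement, restrict $b$ to $Y^n$ and argue in the same way.\qed

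\section{Wilson Lines and Wilson Loops}\label{sec_WL}
\subsection{Definition of the Wilson Line}
A \emph{parameter algebra} is a finite dimensional commutative differential graded algebra $R=\CC\oplus\mathfrak m$, where $\mathfrak m$ is a nilpotent differential ideal. Degrees of both signs are allowed. A \emph{representation with parameters in $R$} is a graded vector bundle $\E\to\M$ with a differential $D$ that makes $\Gamma(\E)\otimes R$ a differential module over $\Ci(\M)\otimes R$. The representations of ref.\cite{BQZ} are the case $R=\CC$.

Let $\gamma$ be a super-curve over $\Pa$. Denote by $\sE$ the pull back of this module, and by $\sE_0,\sE_1$ its restrictions to the ends. A \emph{trivialization along $\gamma$} is an isomorphism of graded modules $\Phi:{\rm pr}^*\sE_0\to\sE$ that is the identity at $t=\theta=0$, where ${\rm pr}$ is the projection to $\Pa$. In terms of $\Phi$,
\begin{equation}\label{local}
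D=\theta\partial_t+D_t+\theta\beta(t),\qquad D_t^2=0,\qquad\dot D_t+[\beta,D_t]=0,
\end{equation}
the last two equations being $D^2=0$. Let $U(t)$ solve $\dot U=-\beta U$ with $U(0)=1$. This is a linear equation in a bundle of finite dimensional algebras over $|\Pa|$. The \emph{Wilson line} is
\[
U_\Phi=\Phi(1)\,U(1)=\Phi(1)\,\mathbb P\exp\Big(-\int_0^1\beta\,dt\Big):\ \sE_0\to\sE_1.
\]

Trivializations exist. Choose a splitting $\Gamma(\E)\cong\Ci(\M)\otimes_{\Ci(M)}\Gamma(E)$, with $E$ a graded bundle over $M$, and a connection on $E$. Parallel transport along the body of $\gamma$ gives a $\Phi$ that is natural in $\Pa$. Changing $\Phi$ by a $\theta$-independent automorphism does not change $U_\Phi$, so $U_\Phi$ does not depend on the connection. It does depend on the splitting.

\subsection{Trivialization Dependence and Homotopy Invariance}
Let $\Aut(\sE_0)$ be the set of endpoints $w(1)$ of smooth paths of automorphisms of the form
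\[
w(t)=1+[D_0,h(t)],\qquad|h(t)|=-1,\quad h(0)=0.
\]
For $R=\CC$, a \emph{probe} is a closed $\Ci(\Pa)$-linear functional $\zeta$ on $\Hom(\sE_0,\sE_1)$, of any degree. The covariance theorem of ref.\cite{BQZ} says that $\zeta(U_\Phi)$ is independent of the trivialization when $Q_\Pa=0$.

\begin{Thm}\label{thm_line}
Let $\M$, $\Pa$, the representation and the super-curve be arbitrary.
\begin{enumerate}
\item[(a)] Each $U_\Phi$ is an isomorphism of differential modules. The set $\Aut(\sE_0)$ is a group, and the $U_\Phi$, as $\Phi$ varies, form exactly one coset of it.
\item[(b)] This coset is unchanged by homotopies of the curve with fixed ends.
\item[(c)] For every probe, the class of $\zeta(U_\Phi)$ in $H^\bullet_Q(\Pa)$ is independent of $\Phi$ and invariant under such homotopies. The function $\zeta(U_\Phi)$ itself is independent of $\Phi$, for all $\M,\E,\gamma,\zeta$, if and only if $Q_\Pa=0$.
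\end{enumerate}
\end{Thm}
\pf (a) By Eq.\ref{local}, $U(t)^{-1}D_tU(t)$ is constant. So in the trivialization $\Phi\circ U(t)$ we have $D=\theta\partial_t+D_0$. Call a trivialization with this property flat; for Lie algebroids its existence is thm.B of ref.\cite{BF}. The Wilson lines are thus precisely the values at $t=1$ of the flat trivializations, and in particular they are chain maps.

The flat trivializations form a torsor under the group of closed automorphisms $w(t)+\theta v(t)$ of ${\rm pr}^*\sE_0$ with $w(0)=1$. Closedness means $[D_0,w]=0$ and $\dot w=[D_0,v]$, that is,
\begin{equation}\label{ambiguity}
w(t)=1+[D_0,h(t)],\qquad h(t)=\int_0^tv\,dt.
\end{equation}
Every path in the definition of $\Aut(\sE_0)$ arises in this way, with $v=\dot h$. Evaluation at $t=1$ now gives (a).

(b) A homotopy with fixed ends is a super-curve over $T[1]\RR\times\Pa$. Its Wilson line is a closed isomorphism $U_s+\vartheta U'_s$ between the pull backs of $\sE_0$ and $\sE_1$. Applying Eq.\ref{ambiguity} to $U_0^{-1}(U_s+\vartheta U'_s)$ gives $U_0^{-1}U_1\in\Aut(\sE_0)$.

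(c) Two members of the coset differ by an exact element of $\Hom(\sE_0,\sE_1)$, which $\zeta$ sends to a $Q_\Pa$-exact function. This proves everything except the necessity of $Q_\Pa=0$. Suppose $Qf\neq0$ for a homogeneous $f\in\Ci(\Pa)$. Take $\M=T[1]\RR\times\Pa$, let $\gamma$ be the identity, and let $\E$ have closed generators $e_1,e_2$ with $|e_1|-|e_2|=|f|+1$. Put $h(t)e_1=tfe_2$ and $h(t)e_2=0$. By (a), both the identity and the map $e_1\mapsto e_1+(Qf)e_2$, $e_2\mapsto e_2$ are Wilson lines. The off-diagonal matrix element is a probe that distinguishes them.\qed

A \emph{mark} is a homogeneous endomorphism $a$ of $\Gamma(\E)\otimes R$ with $[D,a]=0$. A \emph{coefficient} is a homogeneous linear map $\lambda:R\to\CC$ that vanishes on exact elements.

\begin{defi}
Fix a splitting of $\E$, and let $U$ be the resulting Wilson line around a super-loop. The observable
\[
W=\lambda\big(\str(a(0)\,U)\big)\in\Ci(\SO)
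\]
is called a marked Wilson loop. It is a Wilson loop if $a=1$, and an ordinary Wilson loop if also $R=\CC$ and $\lambda=1$.
\end{defi}

\begin{Prop}\label{prop_loop}
For any $\M$, a marked Wilson loop is closed, hence homotopy invariant in the sense of Eq.\ref{homotopy}, and its class in $H^\bullet(\SO)$ does not depend on the splitting. Wilson loops are basic.
\end{Prop}
\pf The endomorphisms $a(0)$ and $U$ are closed, and $\str$ and $\lambda$ are chain maps. For two splittings, the element $h(1)$ of Eq.\ref{ambiguity} is natural in $\Pa$, so the two versions of $W$ differ by $\pm\delta_B\,\lambda\,\str(a(0)Uh(1))$. Rotation replaces $\beta(t)$ by $\beta(t+s)$, with no dependence on $\vartheta$. It therefore replaces $U$ by the transport from $s$ to $s+1$, which is conjugate to $U$.\qed

In degree zero there are no exact observables, and we recover the statement of ref.\cite{BQZ} about loops.

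\subsection{Completeness}
We now turn the cycles of lem.\ref{lem_alg} into Wilson loops. The bar complex naturally provides noncommuting parameters. The next lemma, proved in the appendix, replaces them by matrices of commuting ones.

\begin{Lem}\label{lem_trace}
Let $J$ be a finite dimensional differential graded algebra without unit, with $J^{N+1}=0$. Let $\mu:J\to\CC$ be a homogeneous closed trace, that is, a linear map vanishing on $dJ$ and on graded commutators. Then there are a parameter algebra $R$, a morphism of differential algebras $\rho:J\to{\rm Mat}_N(\mathfrak m)$ and a coefficient $\lambda$ such that $\lambda(1)=0$ and $\mu=\lambda\circ\tr\circ\rho$.
\end{Lem}

\begin{Prop}\label{prop_real}
Let $\M$ be minimal and of compact type. If $c\in K^G_{\rm alg}$ is a homogeneous cycle, then $\sigma(c)$ is a marked Wilson loop. If $c$ lies in $Y$, then $\sigma(c)$ is a Wilson loop.
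\end{Prop}
\pf \emph{Removing the twist.} Let $V_\alpha$ be the irreducible complex representations of $G$, and put
\[
\B_{\alpha\alpha'}=\{f\in\B\otimes\Hom(V_{\alpha'},V_\alpha):\ g^*f=gfg^{-1}\ \mbox{for all}\ g\in G\}.
\]
Consider the map
\begin{equation}\label{morita}
\bigoplus_{q,\,\alpha_0,\dots,\alpha_q}\B_{\alpha_0\alpha_1}\otimes\B^+_{\alpha_1\alpha_2}\otimes\cdots\otimes\B^+_{\alpha_q\alpha_0}\longrightarrow K^G_{\rm alg},\qquad f_0[f_1|\cdots|f_q]\mapsto\tr\big(g\,f_0[f_1|\cdots|f_q]\big),
\end{equation}
where on the right the matrix indices are contracted in order. This map is bijective. Indeed, the Peter--Weyl theorem gives $({\cal O}(G)\otimes C)^G=\bigoplus_\alpha\Hom_G(V_\alpha,C\otimes V_\alpha)$ for any finite dimensional $G$-module $C$. The tensor factors of $C$ are then separated one at a time by
\[
\Hom_G(V_{\alpha''},C_1\otimes C_2\otimes V_\alpha)=\bigoplus_{\alpha'}\Hom_G(V_{\alpha'},C_1\otimes V_\alpha)\otimes\Hom_G(V_{\alpha''},C_2\otimes V_{\alpha'}).
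\]
Because $g^*f_q=gf_qg^{-1}$ and the trace is cyclic, $b$ corresponds on the left of Eq.\ref{morita} to Eq.\ref{bar_diff} with $g^*$ omitted.

Let $V$ be the direct sum of the finitely many $V_\alpha$ that occur in $c$, and let $\sD=\bigoplus\B_{\alpha\alpha'}$ be the corresponding differential algebra. We may now regard $c$ as a cycle of the untwisted complex $\bigoplus_q\sD\otimes(\sD^+)^{\otimes q}$. If $c\in Y$, then every $f_0$ can be taken to be an identity matrix. Dropping it leaves a cyclically invariant cycle $y$ of the bar coalgebra $\bigoplus_q(\sD^+)^{\otimes q}$.

The functions $\psi\in\Ci(\tilde\M)\otimes V$ with $g^*\psi=g\psi$ are the sections of a representation $\E_V$ of $\M$, and $\sD$ acts on it by endomorphisms. A twisted loop trivializes $\E_V$, and in this trivialization the holonomy is $g$.

\smallskip
\noindent\emph{The universal deformation.} Let $\sS$ be the graded dual of the bar coalgebra. If $e_i$ is a basis of $\sD^+$, then $\sS$ is the free algebra on generators $z^i$ of degree $1-|e_i|<0$. Its differential is determined by
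\[
d\tau+\tau^2=0,\qquad\tau=\sum_ie_i\otimes z^i.
\]
The series $U_\tau=\mathbb P\exp(-\int_0^1\pth\tau\,dt)$ generates the iterated integrals. We fix the signs in the pairing of words with $\sS$ so that
\begin{equation}\label{generating}
\sigma(c)=\tr_V\big(g\,\langle c(1),U_\tau\rangle\big),\qquad c\in\sD\otimes\sS^*.
\end{equation}
In this description $bc=dc+[\tau,c]$, where $\sS^*$ is the dual bimodule. The first line of Eq.\ref{bar_diff} is $dc$ and the second is $[\tau,c]$, in agreement with $dU_\tau=-\tau(1)U_\tau+U_\tau\tau(0)$. A cyclically invariant cycle $y$ is the same thing as a closed trace on $\sS$.

Divide $\sS$ by the differential ideal $\sS^{<-m}+d\,\sS^{<-m}$, with $m$ so large that the finitely many functionals occurring in $c$ vanish on it. We keep the name $\sS$ for the quotient. It is finite dimensional, its augmentation ideal $\sS^{<0}$ is nilpotent, and $\tau$ is now a finite sum.

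\smallskip
\noindent\emph{Commuting parameters.} If $c\in Y$, apply lem.\ref{lem_trace} to $J=\sS^{<0}$ and $\mu=y$. In general, apply it to the square zero extension $J=\sS^{<0}\oplus\sS^*$, with the closed trace $\mu(z,\xi)=\xi(1)$. In both cases $\rho(\tau)$ satisfies the Maurer--Cartan equation, so
\[
\E=\E_V\otimes\CC^N,\qquad D=Q+d_R+\rho(\tau)
\]
is a representation of $\M$ with parameters in $R$. Its Wilson line around a loop is $g\,\rho(U_\tau)$, where $\rho(1)=1$.

If $c\in Y$, Eq.\ref{generating} gives $\sigma(c)=\lambda\,\tr(g\,\rho(U_\tau))$, which is a Wilson loop. In the general case, $dc+[\tau,c]=0$ says that $a=\rho(c)$ is a mark. Since $a(0)g=g\,a(1)$,
\[
\lambda\,\tr\big(a(0)\,g\,\rho(U_\tau)\big)=\tr_V\big(g\,\mu(c(1)U_\tau)\big)=\sigma(c).
\]
\qed

We can now prove the main theorem.

\begin{Thm}\label{thm_main}
Let $\M$ be an $NQ$-manifold of compact type, with fundamental group $G$.
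\begin{enumerate}
\item[(a)] $H^0(\SO)=\Ci(G)^G$. There are finitely many ordinary Wilson loops such that every element of $H^0(\SO)$ is a smooth function of them.
\item[(b)] For every $n$, the $H^0(\SO)$-module $H^n(\SO)$ is generated by finitely many marked Wilson loops.
\item[(c)] For a class in $H^n(\SO)$ the following are equivalent:
\begin{enumerate}
\item[(i)] it is an $H^0(\SO)$-linear combination of Wilson loops;
\item[(ii)] it has a basic representative;
\item[(iii)] it comes from equivariant cohomology.
\end{enumerate}
Finitely many Wilson loops generate all such classes of degree $n$.
\end{enumerate}
\end{Thm}
\pf The morphisms of lem.\ref{lem_minimal} induce mutually inverse isomorphisms between the cohomologies of the two loop spaces. They commute with rotation, and they pull back Wilson loops of each kind to Wilson loops of the same kind. So we may assume that $\M$ is minimal.

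(a) The first statement is in prop.\ref{prop_bar}. The ordinary Wilson loop of $\E_V$ is the character of $V$, and the characters span ${\cal O}(G)^G$. Schwarz's theorem gives the second statement.

(b) By prop.\ref{prop_bar} and lem.\ref{lem_alg}, $H^n(\SO)$ is generated by the iterated integrals of finitely many cycles in $K^G_{\rm alg}$. These are marked Wilson loops by prop.\ref{prop_real}.

(c) Class functions are basic, so (i) implies (ii) by prop.\ref{prop_loop}. Basic observables are killed by $\Delta$, so (ii) implies (iii). For $n=0$ every class satisfies (i), because $1$ is a Wilson loop. For $n>0$, lem.\ref{lem_cyclic} represents a class satisfying (iii) by a cycle in $Y^G$. By lem.\ref{lem_alg} this cycle is a $\Ci(G)^G$-linear combination of a fixed finite set of cycles in $Y\cap K^G_{\rm alg}$. Their iterated integrals are Wilson loops by prop.\ref{prop_real}.\qed

\begin{Exa}
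Take $\M=\mathfrak{su}(2)[1]$, so that $P=G=SU(2)$. A model is $\B=\Lambda[x]$, where $x$ is the invariant cubic cocycle, and $b=0$. Write $\oint x=\int_0^1\pth x\,dt$. Then $H^\bullet(\SO)$ is the free module over the class functions with basis $(\oint x)^j$ and $x(1)(\oint x)^j$, $j\geq0$.

The ordinary Wilson loops see only degree zero. The trivial line bundle with $D=Q+\varepsilon x$, where $\varepsilon$ is a nilpotent parameter of degree $-2$, has holonomy $\exp(-\varepsilon\oint x)$ and gives the even basis elements. The odd ones require a mark, and $a=x$ will do.
\end{Exa}

\section{Summary and the Limits of Completeness}\label{sec_summary}
Thm.\ref{thm_line} determines the trivialization dependence of Wilson lines for every test manifold. Thm.\ref{thm_main} answers the completeness question for the loop spaces of $NQ$-manifolds of compact type. One would like completeness for every $NQ$-manifold, but this fails even with marks and parameters.

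\begin{Prop}\label{prop_counter}
Marked Wilson loops are incomplete in the following cases.
\begin{enumerate}
\item[(a)] There is a transitive $\M$ with compact body, and an element of $H^0(\SO)$ that is not a function of marked Wilson loops.
\item[(b)] There is an $\M$ with compact body and no coordinates of degree one, and a basic class in $H^5(\SO)$ that is not in the algebra generated by $H^0(\SO)$ and the marked Wilson loops.
\end{enumerate}
\end{Prop}
\pf (a) Higman's group \cite{Higman} is infinite, finitely presented and has no nontrivial finite quotient. Finitely generated linear groups are residually finite by Mal'cev's theorem, so it has no nontrivial finite dimensional representation. Let $M$ be a closed manifold with this fundamental group, and take $\M=T[1]M$.

Consider ordinary loops based at a point $x$. By thm.\ref{thm_line}, their Wilson lines define a homomorphism from $\pi_1M$ to the units of the finite dimensional algebra $H^0(\End_R\,\sE_0)$. This homomorphism is trivial, so a marked Wilson loop takes the value $\lambda\,\str\,a(x)$ on all these loops. The characteristic function of the contractible loops is a closed observable that is not constant on them.

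(b) Let $\M$ have an angular coordinate $v$ of degree 0, and coordinates $y,x$ of degrees $3,4$, with
\[
Qv=0,\qquad Qy=x\sin v,\qquad Qx=0.
\]
Along a super-loop $v$ is constant, so $\delta_B\oint y=-\sin v\oint x$. Since $\oint x$ is closed and odd, $\omega=(\oint x)(\oint y)$ is closed. It is basic and has degree 5.

Let $\mathsf C$ be the free commutative algebra on $x_0,x_1,y_0,y_1,\eta$, of degrees $4,3,3,2,-1$. Set $dy_1=-\eta x_0$, and let the other generators be closed. The formulas
\[
f(v)\mapsto f(0)+f'(0)\,\theta\eta,\qquad x\mapsto x_0+\theta x_1,\qquad y\mapsto y_0+\theta y_1
\]
define a morphism of differential algebras $\Ci(\M)\to\mathsf C[\theta]$. At $\eta=0$ it is a $t$-independent super-loop $\gamma_0$, over a test manifold whose body is a point and whose $Q$-structure is zero.

The construction of a marked Wilson loop $W$ makes sense over $\mathsf C$, although $\eta$ has negative degree. Indeed, in Eq.\ref{local} the operator $\beta$ is now constant and commutes with $D_0$, and $U=e^{-\beta}$. We obtain a closed element $W(\gamma_0)+\eta W'$ of $\mathsf C$. Its differential is $-\eta x_0\,\partial W(\gamma_0)/\partial y_1$, so $W(\gamma_0)$ does not involve $y_1$. Observables of degree zero take scalar values on $\gamma_0$, and exact observables vanish on it. But $\omega(\gamma_0)=x_1y_1$.\qed

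In degree zero something survives without transitivity, provided that marks and graded bundles are allowed.

\begin{Prop}
Let $A$ be the Lie algebroid of a proper Lie groupoid ${\cal G}$. Suppose that all marked Wilson loops with $R=\CC$ agree on two loops $T[1]S^1\to A[1]$. Then the holonomies of the two loops are conjugate in ${\cal G}$.
\end{Prop}
\pf We use the following facts from ref.\cite{CS}. The orbit space is Hausdorff, and invariant smooth bump functions exist. Each point $x$ has arbitrarily small invariant neighbourhoods $O$ over which ${\cal G}$ is Morita equivalent to a linear action groupoid of the compact isotropy group ${\cal G}_x$. In particular, any representation of ${\cal G}_x$ extends to a representation $F$ of ${\cal G}|_O$.

Choose invariant functions $f,\phi$ such that $f(x)=1$, $\phi=0$ on the support of $f$, and the support $C$ of $1-\phi$ lies in $O$. Write $F\oplus F'=O\times\CC^N$. Extend $\phi\oplus1$ by the identity to an endomorphism $\Psi$ of $M\times\CC^N$. Choose an $A$-connection $\nabla$ on this bundle which, near $C$, is the direct sum of the flat connection of $F$ and a connection on $F'$. Then $\nabla\Psi=0$, and the curvature $\Omega$ satisfies $\Psi\Omega=\Omega\Psi=\Omega$. With $\xi$ of degree one, the operator
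\[
D=\nabla+\Psi\,\xi-\Omega\,\partial_\xi
\]
on $\CC^N\otimes\Lambda[\xi]$ therefore squares to zero.

Let $a$ be $f$ times the projection onto $F\otimes1$. It commutes with $D$, because $\Psi$ and $\Omega$ vanish on $F$ over the support of $f$. The marked Wilson loop is $f$ times the trace of the holonomy in $F$. These functions separate the orbits, and they separate the conjugacy classes of each isotropy group.\qed

We have not determined which non-compact fundamental groups still allow completeness. Nor have we described the classes generated by Wilson loops, in positive degree, when $\M$ is not transitive. The proof of prop.\ref{prop_counter}(b) suggests that such a description must involve the superfield components of negative degree, which are set to zero in $\SO$.

\appendix
\section{Proof of some Lemmas}
\subsection{Proof of Lem.\ref{lem_minimal}}
This is Sullivan's splitting into a minimal and a contractible part \cite{Sullivan}. We carry it out over $M$ with an Euler-like vector field, in the manner of ref.\cite{BLM}.

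Put $\A=\Ci(\M)$. Since $\ell$ has constant rank, we can write
\[
L_k^*=H_k\oplus F_k\oplus\ell(F_{k-1}),\qquad\ker\ell=H_k\oplus\ell(F_{k-1}),
\]
with $F_0=0$ and $H_1=A^*$. Lift the bundles $H=\bigoplus H_k$ and $F=\bigoplus F_k$ to $\A$. Choose a connection $\nabla$ on $F$, and use $T^*M\to A^*$ to view $\nabla w$ as an element of $\A$. The map $\tilde Qw=Qw-\nabla w$ is $\Ci(M)$-linear in $w\in\Gamma(F)$, and $H\oplus F\oplus\tilde QF$ generates $\A$ freely.

Let $I$ be the ideal generated by all $w$ and $Qw$. It is preserved by $Q$, and $\A/I$ is freely generated by $H$. So $\A/I$ is the algebra of functions on a minimal $NQ$-manifold $\M_0\subset\M$ with algebroid $A$.

Define a derivation $\iota$ of degree $-1$ by $\iota H=\iota F=0$ and $\iota\tilde Qw=w$. Then $\iota^2=0$, $\iota Qw=w$ and $\iota\A\subset I$. The derivation $e=[Q,\iota]$ commutes with $Q$ and $\iota$, maps $\A$ into $I$, and fixes each $w$ and $Qw$. It therefore acts as multiplication by $j$ on $I^j/I^{j+1}$.

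In each degree only finitely many powers of $I$ are nonzero. Hence $\A$ is the direct sum of the eigenspaces $\A_{(j)}$ of $e$, and $I=\bigoplus_{j>0}\A_{(j)}$. The isomorphism $\A/I\cong\A_{(0)}\subset\A$ defines $p$. Moreover $\iota\A_{(0)}\subset I\cap\A_{(0)}=0$. So the formula
\[
f\longmapsto s^jf+s^{j-1}\vartheta\,\iota f,\qquad f\in\A_{(j)},
\]
defines a map $\A\to\Ci(T[1]\RR\times\M)$. It is multiplicative because $\iota$ is a derivation, and it is a chain map because $[Q,\iota]f=jf$. It is the required homotopy from $ip$ to the identity.\qed

\subsection{Proof of Lem.\ref{lem_trace}}
Take the free graded commutative algebra on symbols $x_{ij}$, where $x\in J$ and $1\leq i,j\leq N$. The symbols are linear in $x$, with $|x_{ij}|=|x|$ and $d(x_{ij})=(dx)_{ij}$. Let $R$ be its quotient by the monomials of length greater than $N$ and by the relations
\begin{equation}\label{relations}
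(xy)_{ij}=\sum_kx_{ik}\,y_{kj}.
\end{equation}
Then $R$ is a parameter algebra, and $\rho(x)=(x_{ij})$ is a morphism of differential algebras.

To a monomial attach the directed graph that has an edge from $i$ to $j$ for each factor $x_{ij}$. Let $\lambda$ vanish on the monomial unless this graph is a single cycle without repeated vertices. In particular $\lambda(1)=0$. For distinct $i_1,\dots,i_q$ put
\[
\lambda\big(x^1_{i_1i_2}x^2_{i_2i_3}\cdots x^q_{i_qi_1}\big)=\frac{(N-q)!}{N!}\,\mu(x^1x^2\cdots x^q).
\]
The graph determines the order of the factors up to rotation, and $\mu$ is a graded trace. So $\lambda$ is well defined on the free algebra. It vanishes on exact elements because $\mu$ does, and it vanishes on monomials of length greater than $N$.

It remains to check Eq.\ref{relations} after multiplication by a monomial $m$. The graph of $x_{ik}y_{kj}m$ is a cycle of the above kind exactly when the graph of $(xy)_{ij}m$ is such a cycle and does not pass through $k$. Suppose the latter cycle has length $q$. Then $N-q$ values of $k$ contribute, and they contribute equally. For $q<N$ the two sides agree because $(N-q)\cdot(N-q-1)!=(N-q)!$. For $q=N$ both sides vanish, since $J^{N+1}=0$.

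Thus $\lambda$ descends to $R$, and $\lambda(\tr\,\rho(x))=\sum_i\lambda(x_{ii})=\mu(x)$.\qed

\end{document}
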